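# Growth Laws for Collective Periodic Orbits in a Kicked Spin Chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Periodic orbits organize the spectra of few-body quantum systems, but little has been proved about their role in many-body systems. In a chain of $N$ kicked spins $j$, collective orbits of period two were seen to produce a spectral peak growing like $j^{\alpha_0N}$, with an apparent maximum $\alpha_0=1/4$. We prove that the true maximum is $1/3$. The two-step trace is bounded by a multiple of $j^{(N+1)/3}$, and spin helices attain this growth when the kick is a half-turn. For almost all parameters with a single orbit manifold, and long chains with $N$ divisible by four, we prove the law $j^{N/4}\log j$. Both amplitudes are given explicitly.

## I. Introduction

Since Gutzwiller's work [1], classical periodic orbits (POs) have been the main link between a quantum spectrum and the underlying dynamics. Many-body systems resist this approach because the Hilbert space and the set of orbits both grow exponentially with the particle number. For chains, a duality between time and particle number [2,3] removes part of the difficulty. It has also led to exact results on spectral statistics for spin $1/2$ [4].

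Akila, Waltner, Gutkin, Braun and Guhr [5,6] applied the duality to kicked chains of large spins. They found manifolds of collective POs of period $T=2$ when $N$ is divisible by four, and observed numerically that these dominate the action spectrum. Related configurations were later identified as a source of quantum scars [7,8].

The closest earlier work is Ref. [9]; see also the review [10]. Numerics and a semiclassical analysis of the dual operator indicated there that the collective peak grows like $j^{\alpha(N)}$ with $\alpha(N)\approx\alpha_0N$. The largest slope appeared to be $\alpha_0=1/4$. We know of no proof of such a law, or of the dominance itself. The difficulty is that the relevant orbits are degenerate in a number of directions proportional to $N$.

We prove two growth laws for the full quantum trace. Theorem 1 gives the sharp maximal exponent $(N+1)/3$, which exceeds the proposed maximum. Theorem 2 shows that the slope $1/4$ is the generic one and carries a logarithm. Sections II and III describe the model and its orbits, Sec. IV provides the tools, and Secs. V and VI contain the theorems.

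## II. Kicked Spin Chain

Put $\ell=j+1/2$, $\hbar=1/\ell$ and $\kappa=4J>0$. The Floquet operator of Ref. [6] for a ring of $N$ spins is

$$
\hat U=\exp\Big(-i\kappa\hbar\sum_n\hat s^z_n\hat s^z_{n+1}\Big)\exp\Big(-2i\sum_n\mathbf b\cdot\hat{\mathbf s}_n\Big).\tag{1}
$$

Write one kick as $e^{-i\alpha_1\hat s^z}e^{-i\beta\hat s^y}e^{-i\alpha_2\hat s^z}$ and set $\phi=\alpha_1+\alpha_2-\pi$. Then

$$
e^{-i\phi/2}\cos\frac\beta2=\frac{b^z}{|\mathbf b|}\sin|\mathbf b|+i\cos|\mathbf b| .
$$

We assume $0<\beta<\pi$, which excludes only kicks that map the $z$ axis to itself. Only $\phi$ modulo $2\pi$ matters. The case $\phi=0$ means $\cos|\mathbf b|=0$, so that the kick is a half-turn.

We write $\|\cdot\|_p$ for Schatten norms, $\|\cdot\|$ for the operator norm, and $[\lambda]=\min(\lambda,1/\lambda)$. Constants in $\lesssim$ and $\asymp$ do not depend on $j$. In any dimension, $g$ is a smooth, radially decreasing, compactly supported cutoff equal to one near the origin. We put $\eta(x)=-x\cdot\nabla g(x)$, so that $\int_0^R\eta(x/t)\,dt/t=g(x/R)$ for $x\ne0$.

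## III. Action Spectrum and Collective Orbits

The action spectrum for two kicks is

$$
\rho(S)=\frac1{j_{\rm cut}}\sum_{j=1}^{j_{\rm cut}}e^{-i\ell S}\,\mathrm{Tr}\,\hat U^2 .
$$

Suppose that $\mathrm{Tr}\,\hat U^2=e^{i\ell S_0}\ell^\alpha(\log\ell)^\nu(B+o(1))$ with $\alpha>0$. Riemann sums for bounded $j_{\rm cut}(S-S_0)$, and summation by parts otherwise, give

$$
\frac{|\rho(S)|}{j_{\rm cut}^\alpha(\log j_{\rm cut})^\nu}=\Big|B\int_0^1t^\alpha e^{-itj_{\rm cut}(S-S_0)}dt\Big|+o(1),\tag{2}
$$

uniformly for $|S-S_0|\le\pi$. If $B\neq0$, a single peak survives. This is what we mean by dominance.

We describe classical spin $n$ by its *history* $x_n=(x_n^1,x_n^2)$, the $z$ components of its unit vector after the two kicks. In a suitable frame, two periods rotate it by $a_n^1$ about $\mathbf z$ and then by $a_n^2$ about an axis $\mathbf z'$ with $\mathbf z\cdot\mathbf z'=\cos\beta$. The angles are

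$$
a_n=\kappa(x_{n-1}+x_{n+1})+\phi\,\mathbf e,\qquad \mathbf e=(1,1).\tag{3}
$$

Both rotations are trivial if $x_{n-1}+x_{n+1}$ lies in $\Lambda=\kappa^{-1}(2\pi\mathbb Z^2-\phi\mathbf e)$. Every direction $\mathbf n$ is then periodic, with history $(\mathbf n\cdot\mathbf z,\mathbf n\cdot\mathbf z')$. These histories fill the region $\Delta\ge0$, where

$$
\Delta(x)=\sin^2\beta-(x^1)^2-(x^2)^2+2x^1x^2\cos\beta .
$$

Its boundary is an ellipse $E$, the *caustic*. We use coordinates

$$
x=rX(\vartheta),\qquad X(\vartheta)=(\cos\vartheta,\cos(\vartheta-\beta)),\qquad\Delta=(1-r^2)\sin^2\beta .
$$

If $4|N$, fixing all sums $x_{n-1}+x_{n+1}$ at a point of $\Lambda$ inside $2E$ leaves two histories free. This is the four-dimensional PO manifold of Refs. [5,6].

Three kinds of points on $E$ will matter.

* The *poles* are $\pm(1,\cos\beta)$ and $\pm(\cos\beta,1)$.
* A *corner* is a point $w\in E$ with $w+w'\in\Lambda$ for some $w'\in E$.
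* Points $X=X(\vartheta)$ and $Y=X(\vartheta')$ *glance* if $\dot X\cdot\dot Y=0$.

Each $X$ has two glancing partners $\pm Y$. Since $\det(X,\dot X)=\sin\beta$, a glancing pair satisfies

$$
AA'=-\sin^2\beta,\qquad A=X\cdot\dot Y,\quad A'=\dot X\cdot Y.\tag{4}
$$

For $\phi=0$, the sequences $X,Y,-X,-Y,\dots$ form a family of periodic spin helices in the plane of $\mathbf z$ and $\mathbf z'$. To first order, displacements out of this plane do not change the angles (3). Displacements within it move a neighbor by an amount proportional to $\dot X\cdot\dot Y=0$. The monodromy matrix of these helices is therefore the identity.

## IV. Duality Relation and the Caustic

Quantum histories are the lattice points $x=\hbar(m,m')$ with $m,m'\in\{-j,\dots,j\}$. In terms of Wigner's $d$ matrix define

$$
D(x)=\ell\,d^j_{mm'}(\beta)^2,\quad \Phi(x)=e^{-i\ell\phi\,\mathbf e\cdot x},\quad F_{xy}=\hbar e^{-i\kappa\ell x\cdot y},\quad K=D^{1/2}FD^{1/2},
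$$

where $D$ and $\Phi$ act diagonally. Inserting two $\hat s^z$ bases and using $d_{m'm}=(-1)^{m-m'}d_{mm'}$ gives the duality relation of Refs. [5,9] in the form

$$
\mathrm{Tr}\,\hat U^2=(-1)^{2jN}\,\mathrm{Tr}\,(K\Phi)^N.\tag{5}
$$

Equivalently, $K$ has the kernel $\ell e^{-i\kappa\ell x\cdot y}$ on $L^2(\mu)$, where $\mu=\hbar^2\sum_xD(x)\delta_x$.

### A. Size of the weight

Bounds of the following kind are known for Jacobi polynomials [11,12]. We prove the form we need.

**Lemma 1.** *With $L=j(j+1)$ and $\omega^2=(1-m^2/L)(1-m'^2/L)$,*

$$
D(x)\lesssim\big(|\Delta(x)|+\hbar+(\hbar\omega)^{2/3}\big)^{-1/2}.
$$

*In particular $D\lesssim\ell^{1/2}$ everywhere, and $D\lesssim\ell^{1/3}$ away from the poles.*

*Proof.* Let $t=\cos\beta=\tanh s$ vary near its given value, so that $ds\asymp dt$, and let $j$ be large. The function $y=d^j_{mm'}$ obeys

$$
y_{ss}+qy=0,\qquad q=L\big(\omega^2-(t-t_c)^2\big)=\ell^2\Delta-\tfrac14\sin^2\beta,\qquad\int_{-1}^1y^2dt=\hbar,
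$$

with $t_c=mm'/L$. Put $q_*=\ell+(L\omega)^{2/3}$. We must show $y^2\lesssim(|q|+q_*)^{-1/2}$. Since $|q_t|\le2L\omega+2\ell|q|^{1/2}$, the function $(|q|+q_*)^{1/2}$ has Lipschitz constant $O(q_*)$.

(i) Let $q(t_1)\ge q_*$, so that $\ell\omega^2\gtrsim1$. Take an interval of length a small multiple of $\omega$, running from $t_1$ towards $t_c$. On it,

$$
q\asymp q(t_1)+L\omega|t-t_1|,\qquad |q_s|\lesssim L\omega,\qquad |q_{ss}|\lesssim L .
$$

The Liouville–Green substitution $v=q^{1/4}y$, $d\tau=q^{1/2}ds$ gives $v_{\tau\tau}+(1+\varepsilon)v=0$ with $|\varepsilon|\lesssim q_s^2q^{-3}+|q_{ss}|q^{-2}$. Both $\varepsilon$ and $\int|\varepsilon|d\tau$ are bounded. Hence

$$
H=v^2+v_\tau^2\asymp q^{-1/2}(y_s^2+qy^2)
$$

is constant up to bounded factors. The interval has $\tau$-length $\asymp\ell\omega^2\gtrsim1$. Therefore $\hbar\gtrsim\int v^2q^{-1}d\tau\gtrsim H\ell\omega^2/(L\omega^2)$, and $H\lesssim1$.

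(ii) Let $0\le q(t_1)\le q_*$. On an interval of length $\asymp q_*^{-1/2}$ about $t_1$ we have $|q|\lesssim q_*$. Throughout it, $y_s^2+q_*y^2$ is comparable to $q_*^{3/2}\int y^2ds$. If $L\omega^2\le2q_*$, then $q_*\asymp\ell$, and the normalization gives $y^2\lesssim q_*^{-1/2}$. Otherwise such an interval contains a point with $q=q_*$, and (i) gives the same bound.

(iii) Let $q(t_1)=-Q<0$. The quantities $yy_s$ and $y_s^2+qy^2$ vanish at $t=\pm1$ and have derivatives $y_s^2-qy^2$ and $q_sy^2$. So where $q<0$, $|y|$ grows towards $t_c$ and $|y_s|\ge|q|^{1/2}|y|$.

Move towards $t_c$ by a small fixed distance. Either we meet $q=0$ and use (ii), or the normalization gives $y(t_1)^2\lesssim\hbar$. In both cases $y^2\lesssim q_*^{-1/2}$. If $Q>4q_*$, then $q\le-Q/2$ over a distance $\asymp Q^{1/2}/q_*$. Applying the last bound at the end of that interval gives $y(t_1)^2\lesssim q_*^{-1/2}e^{-\mathrm{const}\,Q/q_*}\lesssim Q^{-1/2}$. ∎

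### B. Local shape of the weight

The Fourier transform of $\mu$ is an $SU(2)$ character:

$$
\hat\mu(\xi)=\int e^{-i\xi\cdot x}d\mu=\hbar\,\frac{\sin\ell\theta(a)}{\sin(\theta(a)/2)},\qquad\cos\frac\theta2=c_1c_2-s_1s_2\cos\beta.\tag{6}
$$

Here $a=\hbar\xi$, $c_i=\cos(a^i/2)$ and $s_i=\sin(a^i/2)$. The denominator vanishes only for $a\in2\pi\mathbb Z^2$. Taylor expansion gives

$$
\theta^2=h(a)^2-\tfrac1{12}\sin^2\beta\,(a^1a^2)^2+O(|a|^6),\tag{7}
$$

where $h(a)=\big((a\cdot X)^2+(a\cdot\dot X)^2\big)^{1/2}$ is the support function of $E$. Differentiating (6) gives

$$
\Delta(\nabla\theta)=\sin^4\beta\;s_1^2s_2^2/\sin^2(\theta/2).\tag{8}
$$

If exactly one $s_i$ vanishes, $\nabla\theta$ is a pole.

Let $\sigma^3=\sin^2\vartheta\,\sin^2(\vartheta-\beta)/(2\sin^2\beta)$. Away from the poles define

$$
P_\vartheta(u)=\sqrt{2/\sigma}\;\mathrm{Ai}^2(-u/\sigma).
$$

**Lemma 2.** *The following limits hold against continuous functions of compact support.*

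*(a) Let $X=X(\vartheta)$ not be a pole, and write $x=\big(1-\hbar^{2/3}(u+v^2/2)\big)X+\hbar^{1/3}v\dot X$. Then $\hbar^{-2/3}\mu\to P_\vartheta(u)\,du\,dv$. For fixed $a\notin2\pi\mathbb Z^2$, $\hbar^{-2/3}e^{-i\ell a\cdot x}\mu\to0$.*

*(b) Let $w\in E$, $\hbar^{2/3}\ll R\ll1$ and $x=w+Ry$. Then $R^{-3/2}\mu\to\pi^{-1}(\nabla\Delta(w)\cdot y)_+^{-1/2}dy$.*

*Proof.* By Lemma 1 the rescaled measures have uniformly polynomial growth. Their subsequential limits have densities $\lesssim|u|^{-1/2}$ and $\lesssim|\nabla\Delta\cdot y|^{-1/2}$, respectively. It suffices to identify these limits as tempered distributions.

(a) Put $U=u+v^2/2$, $k=\hbar^{2/3}\xi\cdot X$ and $k'=\hbar^{1/3}\xi\cdot\dot X$. The integral of $e^{ikU-ik'v}$ against the rescaled measure is $\hbar^{-2/3}e^{i\xi\cdot X}\hat\mu(\xi)$. For $k\ne0$, Eq. (7) gives

$$
\mathrm{sgn}(k)\,\ell\theta=\hbar^{-2/3}k+\frac{k'^2}{2k}-\frac{\sigma^3k^3}{12}+o(1).
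$$

One exponential in the sine oscillates rapidly and tends weakly to zero. The other tends to $(i/k)\exp(-ik'^2/2k+i\sigma^3k^3/12)$. This is the transform of $P_\vartheta(U-v^2/2)$, by the Fresnel integral and the identity [13]

$$
\int e^{pz}\mathrm{Ai}^2(z)\,dz=\frac{e^{p^3/12}}{2\sqrt{\pi p}},\qquad\mathrm{Re}\,p>0 .
$$

A difference supported on $k=0$ is polynomial in $U$. The density bound forces it to vanish. With the factor $e^{-i\ell a\cdot x}$, the transform is locally uniformly $O(\hbar^{1/3})$ by (6).

(b) The classical measure $\pi^{-1}\Delta_+^{-1/2}dx$ has the stated limit and the transform $2\sin h/h$. At $\xi=k/R$, each exponential in (6) differs from its classical counterpart by a factor tending to one in $C^\infty_{\rm loc}(k\ne0)$, because $\hbar^2/R^3\to0$. The rescaled classical terms are $R^{-1/2}e^{i(w\cdot k\pm h(k))/R}/h(k)$. They are bounded as distributions on $k\neq0$ by stationary phase, since $h''$ has rank one. The two limits thus differ by a polynomial, which again vanishes. ∎

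### C. Dyadic bounds

We use Hörmander's estimate [14]. If $f$ is smooth and compactly supported, and $\Psi$ is real and smooth with $\partial_v\partial_{v'}\Psi\ne0$ on the support of $f$, then the kernel $fe^{i\Omega\Psi}$ has norm $O(\Omega^{-1/2})$ on $L^2(\mathbb R)$. The constant depends only on the support, finitely many derivatives, and a lower bound for the mixed derivative.

Such estimates transfer to our lattice. The value of a smooth function $f$ at a lattice point is a sum of boundedly weighted averages of $(\hbar\partial)^\alpha f$, $\alpha\in\{0,1\}^2$, over an adjacent lattice square. We apply this in both arguments of a kernel. For all kernels below, these derivatives have the same form as the kernel itself.

For dyadic $\delta\ge\hbar$, the *layer* $\delta$ is the set $\delta\le|1-r|+\hbar<2\delta$. On it $D\lesssim\delta^{-1/2}$. For $\delta,\delta'\le1/8$, restrict $F$ to two layers. Following Phong and Stein [15], split it smoothly into pieces $F_{\delta\delta'\gamma}$ on which $|\dot X(\vartheta)\cdot\dot X(\vartheta')|\asymp\gamma$. Here $\gamma\ge\hbar^{1/3}$ is dyadic, and the lowest piece includes all smaller values.

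**Lemma 3.** *We have $\|F\|\lesssim1$. With $\lambda=\delta\delta'/(\hbar\gamma)$,*

$$
\|F_{\delta\delta'\gamma}\|^2\lesssim\mathfrak m:=\min\big(1,\ \lambda,\ \gamma\delta/\hbar,\ \gamma\delta'/\hbar\big).
$$

*Proof.* The first claim is Plancherel's theorem. By (4), a piece is covered by blocks of angular size $\gamma\times\gamma$, boundedly many in each row and column. It suffices to bound one block. Its smooth cutoff can be removed by a Fourier series, which gives the entry $1$.

For fixed $r,r'$, rescale the angles by $\gamma$ and drop phases depending on one angle only. Hörmander's estimate with $\Omega=\ell\gamma^3$ bounds the angular operator with kernel $\ell e^{-i\kappa\ell x\cdot y}$ by $(\ell/\gamma)^{1/2}$. For the lowest piece the Hilbert–Schmidt norm gives the same bound. The radial integrations add $(\delta\delta')^{1/2}$, which gives the entry $\lambda$.

The last two entries follow from this one unless $\gamma$ is small. In that case $x$ lies in a strip of width $O(\gamma)$ parallel to $X$. Since $X\cdot\dot Y\ne0$, each line perpendicular to $X$ meets the domain of $y$ in length $O(\delta')$. Plancherel along $X$ and Cauchy–Schwarz across it give $\gamma\delta'/\hbar$. The remaining entry is symmetric. ∎

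Between two small sets near $E$ that stay away from glancing, only $\gamma\asymp1$ occurs. There

$$
\|K_{\delta\delta'}\|\lesssim\ell^{1/4}[\delta\delta'/\hbar]^{1/4},\qquad\text{and hence}\qquad\|K\|\lesssim\ell^{1/4}\tag{9}
$$

by Schur's test over the layers. Without any restriction, $\mathfrak m\le\delta\delta'\hbar^{-4/3}$ and $\mathfrak m\le\delta^{1/2}\delta'/\hbar$ give

$$
\|DFD\|\lesssim\ell^{2/3}\log^3\ell,\qquad\|D^{1/2}FD\|\lesssim\ell^{1/2}\log^3\ell.\tag{10}
$$

Layers beyond $1/8$ obey (10) directly by Lemma 1.

## V. Maximal Dominance of Collectivity

Put $\zeta=(2\sin^2\beta/\kappa)^{1/3}$. For a glancing pair $\vartheta,\vartheta'$ and $z\in\mathbb R$, let $\mathcal A_{\vartheta,z}$ be the operator on $L^2(\mathbb R)$ with kernel

$$
P_\vartheta(u)^{1/2}\,\mathrm{Ai}\Big(z+\frac2{\zeta^2}(A^2u+A'^2u')\Big)\,P_{\vartheta'}(u')^{1/2}.
$$

**Theorem 1.** *Fix $\kappa>0$ and $0<\beta<\pi$. There is a constant $C$, independent of $j$, $N$ and $\phi$, such that the following holds.*

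*(a) For all $\phi$, all $j$ and all $N\ge9$,*

$$
|\mathrm{Tr}\,\hat U^2|\le C^N\ell^{(N+1)/3}.
$$

*(b) For $\phi=0$ and $N=12,16,20,\dots$, we have $\mathrm{Tr}\,\hat U^2\ge C^{-N}\ell^{(N+1)/3}$, and*

$$
\lim_{j\to\infty}\frac{\mathrm{Tr}\,\hat U^2}{\ell^{(N+1)/3}}=\frac1{\pi\zeta}\Big(\frac{2\pi\zeta}{\sin\beta}\Big)^N\int_0^{2\pi}\!d\vartheta\,|A|\int_{\mathbb R}dz\,\|\mathcal A_{\vartheta,z}\|_N^N\in(0,\infty).\tag{11}
$$

*(c) The spectral radius of the dual operator $K\Phi$ is $O(\ell^{1/3})$. For $\phi=0$ it is $\asymp\ell^{1/3}$.*

By (2), the helices thus produce a single dominant peak at $S=0$. The two-sided bounds also hold when $N$ and $j$ grow together.

*Proof.* **Positivity.** Hölder's inequality in (5) gives $|\mathrm{Tr}\,\hat U^2|\le\|K\|_N^N$. Let $\mathcal P$ be the reflection $x\to-x$. Since $D$ is even, $K^*=\mathcal PK=K\mathcal P$. So $K$ is normal and $K^4=(K^*K)^2$. Therefore

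$$
\mathrm{Tr}\,\hat U^2=\|K\|_N^N\qquad(\phi=0,\ 4|N).\tag{12}
$$

**Upper bound.** The pieces of $K$ satisfy

$$
\|K_{\delta\delta'\gamma}\|^2\lesssim(\delta\delta')^{-1/2}\mathfrak m,\qquad\|K_{\delta\delta'\gamma}\|_2^2\lesssim\ell^2\gamma(\delta\delta')^{1/2}.
$$

Interpolating, for $8<p\le\infty$,

$$
\|K_{\delta\delta'\gamma}\|_p\lesssim\ell^{\frac13+\frac1{3p}}\,(\gamma/\hbar^{1/3})^{\frac2p-\frac14}\,\lambda^{\frac1p-\frac14}\,\mathfrak m^{\frac12-\frac1p}.\tag{13}
$$

The last two entries of $\mathfrak m$ have product $\lambda\gamma^3/\hbar$. At fixed $\lambda$ and $\gamma$, summing over $\delta/\delta'$ therefore replaces $\mathfrak m$ by $\min(1,\lambda)$ at the cost of a factor $1+|\log\lambda|+\log(\gamma^3/\hbar)$. The sums over $\lambda$ and $\gamma$ then converge geometrically.

If $\delta>1/8$, the operator norm is $\lesssim\delta'^{-1/4}$ and the squared Hilbert–Schmidt norm is $\lesssim\ell^2\delta'^{1/2}$. These pieces and their transposes contribute $O(\ell^{1/4+1/p})$, which is of lower order. Thus $\|K\|_p\lesssim\ell^{1/3+1/(3p)}$. Part (a) follows from $\|K\|_N^N\le\|K\|^{N-9}\|K\|_9^9$.

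**The limit.** Multiply the kernel of $K$ by

$$
g\Big(\frac{1-r}{M\hbar^{2/3}}\Big)\,g\Big(\frac{1-r'}{M\hbar^{2/3}}\Big)\,g\Big(\frac{\dot X(\vartheta)\cdot\dot X(\vartheta')}{M'\hbar^{1/3}}\Big).
$$

The discarded part is a tail of the convergent sum (13). Relative to $\ell^{(N+1)/3N}$, its $N$-norm tends to zero when first $j$ and then $M,M'$ tend to infinity. We may therefore work with the truncated kernel.

Write $\mathrm{Tr}(KK^*)^{N/2}$ as an $N$-fold $\mu$ integral. Localize the angle of $x_1$ near $\vartheta$ by a continuous bump of width $\hbar^{1/3}$ and integral one, and integrate over $\vartheta$. The odd sites then lie in boxes of size $\hbar^{2/3}\times\hbar^{1/3}$ about $\pm X$, and the even sites in such boxes about $\pm Y$. Rescaling as in Lemma 2(a) extracts the factor $\ell^N\hbar^{2N/3}\hbar^{-1/3}=\ell^{(N+1)/3}$. What remains is uniformly bounded by Lemma 1, so we may take the limit at fixed $\vartheta$.

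The bond phases alternate in sign. If the two neighbors of a site have opposite centers, that site carries a factor $e^{\pm2i\kappa\ell X\cdot x}$ or $e^{\pm2i\kappa\ell Y\cdot x}$. By Lemma 2(a), such terms vanish in the limit for all but finitely many $\vartheta$. Two terms remain, with centers $(X,Y)$ and $(X,-Y)$. They are complex conjugates.

In the first term, up to factors depending on one site only, which cancel, the bond phase tends to

$$
\kappa\Big(A\big(u+\tfrac{v^2}2\big)v'+A'\big(u'+\tfrac{v'^2}2\big)v\Big).
$$

Put $t=Av+A'v'$. By (4), and again up to one-site terms, this equals

$$
-\zeta^{-3}\big(t^3/3+2t(A^2u+A'^2u')\big).
$$

The kernel is thus a convolution in $Av$ and $-A'v'$. Its Fourier transform at frequency $z/\zeta$ is $2\pi\zeta\,\mathrm{Ai}(z+2\zeta^{-2}(A^2u+A'^2u'))$. The trace per unit length in $v$ is therefore

$$
|A|\,|AA'|^{-N/2}(2\pi\zeta)^{N-1}\int dz\,\|\mathcal A_{\vartheta,z}\|_N^N .
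$$

The cutoffs are removed as follows. The angular one becomes $g(t/M')$ and convolves $\mathrm{Ai}$ with an approximate identity, which converges because $\mathrm{Ai}\in L^N(\mathbb R)$. Then $M\to\infty$ by monotone convergence. Adding the two terms gives (11). The constant is finite by (a), and positive because the kernel is nonzero.

Finally, $Z_N=\|K\|_N^N$ is log-convex in $N$. Hence $Z_N\ge Z_{12}(Z_{16}/Z_{12})^{(N-12)/4}$ for $N\ge16$, and $\|K\|^4\ge Z_{16}/Z_{12}\asymp\ell^{4/3}$. This gives the uniform lower bound and (c). ∎

## VI. Dominance of Collectivity for Generic Kicks

We call the parameters *generic* if

1. $\Lambda$ contains neither $0$ nor a point of $2E$;
2. no corner is a pole, and no two corners glance;
3. $\kappa(p+p')+\phi\notin2\pi\mathbb Z$ for $p,p'\in\{\pm1,\pm\cos\beta\}$.

For each $\beta$, almost all $(\kappa,\phi)$ are generic. Only the glancing condition needs an argument. Fix two points of $\Lambda$ by their integer labels. Each determines two possibly complex corners. The product of $\nabla\Delta(w)\cdot\nabla\Delta(w')$ over the four pairs is rational in $1/\kappa$ and $\phi/\kappa$. It is nonzero at $1/\kappa=0$ and small $\phi/\kappa\ne0$, where all four normals are nearly parallel. So it vanishes only on a null set.

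The regime of a single manifold is that in which exactly one point of $\Lambda$ lies inside $2E$. It contains the open set $\kappa<\pi/2$, $|\phi|<2\kappa\cos(\beta/2)$. By symmetry the point has the form $\chi\mathbf e$, and we may take $\phi=-\kappa\chi$. There are two corners $w_\pm$, with $w_++w_-=\chi\mathbf e$.

Let $\nu_\pm$ be their inner unit normals, and put $c=-\nu_+\cdot\nu_-$. This number decreases strictly with $|\chi|$, and genericity gives $0<|c|<1$. With cyclic indices and principal branches, define

$$
f_{c_1,c_2}(p,q)=\prod_{n=1}^k\frac{(p_n+c_1q_n)_+^{-1/2}\,(q_n+c_2p_{n+1})_+^{-1/2}}{\sqrt{i(p_n-p_{n+1})}\,\sqrt{i(q_n-q_{n+1})}},\qquad I_k(c)=\int_{S^{2k-1}}f_{c,c}.\tag{14}
$$

**Theorem 2.** *There is an absolute constant $N_0$ such that, for generic parameters and fixed $N\ge N_0$, the following holds.*

*(a) $\mathrm{Tr}\,\hat U^2=O(\ell^{N/4}\log\ell)$.*

*(b) If no point of $\Lambda$ lies inside $2E$, or if exactly one does and $4\nmid N$, then $\mathrm{Tr}\,\hat U^2=O(\ell^{N/4-1/50})$.*

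*(c) If exactly one does and $N=4k$, then*

$$
\mathrm{Tr}\,\hat U^2=e^{2iJN\chi^2\ell}\,\ell^{N/4}\log\ell\,\left\{\frac43\Big(\frac4{\pi\kappa^3|\nabla\Delta(w_+)|^2}\Big)^kI_k(c)+o(1)\right\}.\tag{15}
$$

*The function $I_k$ has only isolated zeros in $0<|c|<1$.*

Apart from countably many values of $\chi$, Eq. (2) then gives a single dominant peak at the action $2JN\chi^2$ of the manifold. The proof allows $N_0=13000$; we have not optimized this. It has four steps.

### A. Suppression of the other configurations

Insert at every site of (5) a smooth partition of unity into small *cells* $\psi$. Choose fixed scales $\epsilon_3\ll\epsilon_2\ll\epsilon_1\ll1$, with cell diameter $\epsilon_3$. "Close" will mean within $\epsilon_1$. A cell has type

* $\mathsf R$ if it misses $E$;
* $\mathsf P$ if it meets $E$ within $\epsilon_2$ of a pole;
* $\mathsf L$ otherwise.

The trace becomes a finite sum over cyclic words of cells.

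Summing over $x_n$ gives $\ell\,\widehat{\psi\mu}(\ell a_n)$, with $a_n$ from (3). Convolve (6) with $\hat\psi$. For $a$ away from $2\pi\mathbb Z^2$, this shows that $\widehat{\psi\mu}(\ell a)$ is $O(\hbar)$. By nonstationary phase it is $O(\hbar^\infty)$ if $\pm\nabla\theta(a)$ stays away from the cell.

By (8), an $\mathsf L$ site therefore forces $a_n$ within $\epsilon_2$ of $2\pi\mathbb Z^2$. A $\mathsf P$ site forces one component of $a_n$ within $\epsilon_2$ of $2\pi\mathbb Z$. By compactness and genericity, a word is negligible unless it obeys two rules.

* **Rule 1.** If both neighbors of an $\mathsf L$ site meet $E$, they are close to corners $w,w'$ with $w+w'\in\Lambda$. They then have type $\mathsf L$, and $w'\neq\pm w$.
* **Rule 2.** The neighbors of a $\mathsf P$ site are not both close to poles.

Say that a product of bonds *costs* $\alpha$ if its norm is $O(\ell^\alpha)$ up to logarithms. By Lemma 1, the bonds $\mathsf{RR}$, $\mathsf{RL}$ and $\mathsf{RP}$ cost $0$, $1/6$ and $1/4$. Other bonds cost $1/4$ away from glancing, by (9), and at most $1/3$ always. Poles glance only with poles.

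Consider a maximal run of $n$ sites not of type $\mathsf R$, together with its two end bonds. We compare its cost with $(n+1)/4$.

| Run | Cost | Saving |
|---|---|---|
| $\mathsf L$ | $1/3$ | $1/6$ |
| $\mathsf P$ | $1/2$ | $0$ |
| $n=2$ | $2/3$ | $1/12$ |
| $n=3$, middle $\mathsf L$ | $1/6+1/4+1/3+1/6$ | $1/12$ |
| $n=3$, middle $\mathsf P$ | $1/6+1/4+1/2$ | $1/12$ |
| $n\ge4$, some interior $\mathsf L$ | $1/3+(n-1)/4$ | $1/6$ |
| $n\ge4$, no interior $\mathsf L$ | $1/6+1/4+1/3+1/4+1/6$ | $1/12$ |

The third line uses (10). In the fourth, Rule 1 allows at most one nearly glancing bond. In the fifth, one neighbor is far from the poles, and the other two bonds are bounded by (10). In the sixth, Rule 1 propagates, so all sites are close to corners. In the last, Rule 2 leaves only $\mathsf{LPPL}$, with both ends far from the poles.

The two bonds of $\mathsf{PRP}$ also give a saving. Split the polar cells at $D=\ell^{2/5}$. Where $D\le\ell^{2/5}$, the adjacent bond costs $1/5$. On the rest, Lemma 1 gives $|\Delta|\lesssim\hbar^{4/5}$ and $\omega\lesssim\hbar^{1/5}$. This set lies within $O(\hbar^{1/5})$ of the pole and has $\mu$-measure $O(\hbar^{3/5})$. The two-bond kernel is $O(\ell)$ by condition 3, so between two such sets it costs $2/5$. Hence $\mathsf{PRP}$ saves $1/20$.

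Every $\mathsf R$ site touches an $\mathsf{RR}$ bond, a run other than a single $\mathsf P$, or a block $\mathsf{PRP}$ between two single $\mathsf P$'s. These blocks have disjoint bonds, and each touches at most two $\mathsf R$ sites. A word with $n_{\mathsf R}$ such sites therefore costs at most

$$
N/4-n_{\mathsf R}/40.\tag{16}
$$

### B. Trace norms near the corners

Consider consecutive cells close to corners $w_n$ with $w_{n-1}+w_{n+1}\in\Lambda$. Put

$$
\xi_n=x_n-w_n,\qquad\delta=|1-r|+\hbar^{2/3},\qquad\varrho=|\xi_n|+\hbar^{2/3},\qquad G=(\varrho/\delta)^{1/30}.
$$

Layers now start at $\hbar^{2/3}$. Lemma 1 still gives $D\lesssim\delta^{-1/2}$, so (9) remains valid.

Write $\tilde K=\ell^{-1/4}K$, with the diagonal factors $\psi\Phi$ between bonds understood. At each site we also allow a factor $g(\xi_n/R)$, $1-g(\xi_n/R)$ or $\eta(\xi_n/R)$, with any $R\ge\hbar^{2/3}$.

Call a product of bonds *$p$-banded* if its block between end layers $\delta,\delta'$ has $p$-norm $\lesssim[\lambda]^\epsilon$ for some $\epsilon>0$. Here $\lambda=\delta\delta'/\hbar$ for an odd number of bonds, and $\lambda=\delta/\delta'$ for an even number. Products of banded operators are banded, with Hölder's rule for $p$.

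**Lemma 4.** *Uniformly in the radii $R$, the operators $\tilde K$, $G\tilde K\tilde K$ and $\tilde K\tilde KG$ are $\infty$-banded. Every product of at least $155$ bonds is $1$-banded.*

*Proof.* The claim for $\tilde K$ is (9). It bounds a two-bond block between layers $\delta,\delta''$ by $[\delta/\delta'']^{1/5}$.

First suppose that the middle site has no extra cutoff. The kernel of $KK$ is then $\pm\ell^2\widehat{\psi\mu}(\kappa\ell z)$, with $z=\xi_{n-1}+\xi_{n+1}$. Convolving (6) with $\hat\psi$ and expanding the phase gives, for $|z|\ge\hbar^{2/3}$,

$$
\ell^2\widehat{\psi\mu}(\kappa\ell z)=\ell\sum_\pm e^{\pm i\ell\theta(\kappa z)}B_\pm(z)+O(\hbar^\infty),\qquad|\partial^\alpha B_\pm|\lesssim|z|^{-1-|\alpha|}.
$$

The terms of $B_\pm$ contain derivatives of $\psi$ at $\mp\nabla\theta$. They are therefore supported where $z$ is nearly normal to $E$ at $w_n$.

By (7), the mixed derivative of $\theta$ in the two outer angles is, to leading order, $|z|^{-1}$ times a nonzero multiple of

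$$
(\dot X_{n-1}\cdot\dot X_n)(\dot X_n\cdot\dot X_{n+1}).
$$

This is nonzero by condition 2. The outer tangents are not parallel, so the two angles are coordinates for $z$. On a dyadic piece $|z|\asymp Z$, Hörmander's estimate with $\Omega=\ell Z$ gives the angular norm $(\ell/Z)^{1/2}$. After radial integration, the part $|z|\gtrsim Z$ of $\tilde K\tilde K$ has norm

$$
\lesssim(\delta\delta'')^{1/4}Z^{-1/2}.\tag{17}
$$

Restrict the first site to $\varrho\asymp M\delta$, with $M$ large. If $\delta''\ge M^{1/2}\delta$, the band estimate gives $M^{-1/10}$. Otherwise transversality gives $|z|\gtrsim M\delta$, and (17) gives $M^{-3/8}$.

Now allow $g$ or $\eta$ at the middle site; the case $1-g$ follows by subtraction. If $R\le M^{-1/2}\hbar/\delta$, the first bond is $O(M^{-1/8})$ by (9). Otherwise Fourier-expand the cutoff. The frequency $k/R$ shifts $z$ by $O(|k|M^{1/2}\delta)$, which does not affect the argument for $|k|\le M^{1/4}$. The other frequencies have total weight $O(M^{-\infty})$.

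In all cases the block is $O(M^{-1/10})$. The geometric mean with the band estimate is $M^{-1/20}[\delta/\delta'']^{1/10}$, which is summable against $G\asymp M^{1/30}$. This proves the claim for $G\tilde K\tilde K$, and that for $\tilde K\tilde KG$ is symmetric.

A single bond with $\varrho\asymp M\delta$ and $\varrho'\asymp M'\delta'$ has squared Hilbert–Schmidt norm $\lesssim\lambda^{3/2}MM'$. Interpolation with (9) shows that $G^{-1}\tilde KG^{-1}$ is $31$-banded. So is the five-bond product

$$
(\tilde K\tilde KG)(G^{-1}\tilde KG^{-1})(G\tilde K\tilde K).
$$

Thirty-one such factors are $1$-banded. ∎

Summing over layers, a stretch of at least $155$ normalized bonds has trace norm $O(\log\ell)$.

We can now bound every word containing an $\mathsf R$. If $n_{\mathsf R}>80$, use (16) and the dimension $4\ell^2$. If $1\le n_{\mathsf R}\le80$ and $N\ge13000$, some run contains such a stretch, and we take that factor in trace norm. In both cases the word contributes $O(\ell^{N/4-1/50})$.

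By the two rules, a word without $\mathsf R$ lies entirely close to corners. It contributes $O(\ell^{N/4}\log\ell)$, which proves (a). In case (b) there is no such word, since either there are no corners or they would have to alternate at every second site. In case (c) the corner sequence is one of the four cyclic shifts of $w_+,w_+,w_-,w_-,\dots$

### C. The leading term

For these sequences the terms linear in $\xi_n$ cancel. The phase in (5) is exactly

$$
2JN\chi^2\ell-\kappa\ell\sum_n\xi_n\cdot\xi_{n+1}.
$$

At site $0$ insert

$$
1=g(\xi_0/\hbar^{2/3})+\int_{\hbar^{2/3}}^1\eta(\xi_0/R)\,\frac{dR}R .
$$

Let $t(R)$ be the trace with the factor $\eta(\xi_0/R)$, divided by $\ell^{N/4}e^{2iJN\chi^2\ell}$.

On layer $\delta_0$ we have $\eta/G\lesssim[\delta_0/R]^{1/30}$. Lemma 4 gives $t(R)=O(1)$, and likewise $O(1)$ for the first term. Since the layers at site $1$ start at $\hbar^{2/3}$, it also gives $t(R)\to0$ for $R\gg\hbar^{1/3}$.

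It remains to treat $R=\hbar^s$ with $1/3<s<2/3$. Insert, one at a time, cutoffs $g(\xi_n/R_n)$ with $R_n=MR$ at even sites and $R_n=M'\hbar/(\kappa R)$ at odd sites. Each error term has $1-g$ at one site $n$, and on layer $\delta_n$

$$
(1-g)/G\lesssim\min(1,\delta_n/R_n)^{1/30}.
$$

Along the longer arc from $0$ to $n$, the product of bonds with a factor $G$ at each end is $1$-banded. The error is therefore at most a constant times

$$
\sum_{\delta_0,\delta_n}[\delta_0/R]^\epsilon\,[\lambda]^\epsilon\,\min(1,\delta_n/R_n)^\epsilon .
$$

This tends to zero as $M,M'\to\infty$, uniformly in $j$.

Rescale the even sites by $R$ and the odd ones by $\hbar/(\kappa R)$, and apply Lemma 2(b). The cell functions tend to their values at the corners, which sum to one. For each corner sequence we obtain, with the cutoffs understood,

$$
\frac{\kappa^{-3k}}{(\pi^2|\nabla\Delta(w_+)|)^{2k}}\int\eta(y_0)\,e^{-i\sum y_n\cdot y_{n+1}}\prod_n(\nu_n\cdot y_n)_+^{-1/2}dy_n.\tag{18}
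$$

Integrate out the odd sites with

$$
\int(\nu\cdot y)_+^{-1/2}e^{-iy\cdot z}dy=2\pi^{3/2}\,\delta(\nu^\perp\cdot z)\,(i\nu\cdot z)^{-1/2}.
$$

For the sequence starting with $w_+,w_+$, the delta functions are solved, with Jacobian one, by

$$
y_{4n}=p_n\nu_+-q_n\nu_-,\qquad y_{4n+2}=-p_{n+1}\nu_++q_n\nu_- .
$$

The integrand becomes $(2\pi^{3/2})^{2k}\eta(y_0)f_{c,c}$. Since $f_{c,c}$ is homogeneous of degree $-2k$, the integral in (18) equals $(2\pi^{3/2})^{2k}I_k(c)$.

This evaluation is compatible with the cutoffs. Those at odd sites average the result over shifts of the arguments $z$, with a Schwartz approximate identity. At fixed $M$, the shifted integral is uniformly locally integrable in the shifts. It is continuous at zero shift by Lemma 5(a) below. We can thus let $M'\to\infty$, and then $M\to\infty$ by absolute convergence.

By dominated convergence in $s$, the integral over $dR/R$ gives the factor $\frac13\log\ell$. The four cyclic shifts contribute equally. This proves (15).

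### D. The amplitude does not vanish

**Lemma 5.** *Let $k\ge3$.*

*(a) Let $|c_1c_2|<1$. Exclude the origin, the set $p=0$ if $c_1=0$, and the set $q=0$ if $c_2=0$. Near any other point, $f_{c_1,c_2}$ is bounded in $L^{1+\epsilon}$ for some $\epsilon>0$, uniformly under small changes and shifts of its $4k$ linear forms.*

*(b) $I_k$ is analytic on $0<|c|<1$, and $I_k(c)/\log(1/|c|)$ has a positive limit as $c\to0$.*

*Proof.* (a) We use power counting. We claim that every nonempty set $S$ of forms vanishing at the point satisfies $|S|<2\,\mathrm{rk}\,S$.

Split $S$ into the set $S_1$ of numerator forms and the set $S_2$ of differences. The numerator forms are independent because $|c_1c_2|<1$. Let $\tau\le2$ be the number of their two kinds present in $S_1$. Let $n_c\le2$ be the number of complete cycles in $S_2$, so that $|S_2|=\mathrm{rk}\,S_2+n_c$. Evaluation on constant $p$ and $q$ shows $\mathrm{rk}\,S\ge\mathrm{rk}\,S_2+\tau$. Hence

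$$
2\,\mathrm{rk}\,S-|S|\ge(\mathrm{rk}\,S-|S_1|)+\tau-n_c .
$$

This is positive if $\tau>n_c$. The other cases are as follows.

* If $\tau=0$, then $\mathrm{rk}\,S\ge\max(1,n_c(k-1))>n_c$.
* If $\tau=1$ and $n_c=2$, then $|S|\le3k<2(2k-1)\le2\,\mathrm{rk}\,S$.
* If $\tau=n_c=2$, then $S$ has full rank, and the point is the origin.
* If $\tau=n_c=1$, the claim can fail only if forms of one kind span a cycle. This requires all $p_n$ with $c_1=0$, or all $q_n$ with $c_2=0$. Both cases are excluded.

Edmonds' theorem [16] says that a nonnegative weight vector whose sum over every subset is at most its rank is a convex combination of indicators of independent sets. By the claim, this applies to a constant weight slightly above $1/2$. Hölder's inequality then bounds $\int|f|^{1+\epsilon}$ by integrals of products of independent forms, each raised to a power above $-1$. These integrals are finite and stable under small perturbations.

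(b) Each form involves two variables. Every minor of the system with $c_1=c_2=c$ is therefore zero or a product of monomials and binomials $\pm c^a\pm c^b$. So no minor changes sign on $(0,1)$ or on $(-1,0)$.

On either interval, subdivide the chambers barycentrically into simplicial cones with generators polynomial in $c$. In the coordinates of such a cone, each coefficient of each form is either identically zero or never zero, and the nonzero coefficients of one form have a common sign. The modulus of the form therefore stays comparable under small complex changes of $c$. Dominated convergence gives analyticity.

For the limit, put $H(c_1,c_2)=\int\eta(p)\eta(q)f_{c_1,c_2}\,dp\,dq$. It is continuous by (a). Insert $1=\int\eta(p/t)\,dt/t$ into $I_k=\int\eta(q)f_{c,c}$ and rescale $p$. This gives

$$
I_k(c)=\int_0^\infty H(c/t,ct)\,\frac{dt}t .
$$

The range $t<|c|$ equals $\int g(p)\eta(q)f_{\mathrm{sgn}\,c,\,c|c|}$, which is bounded as $c\to0$ by (a). The range $t>1/|c|$ is symmetric. Hence

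$$
I_k(c)=2\log(1/|c|)\,\big(H(0,0)+o(1)\big).
$$

At $c_1=c_2=0$ the integral factorizes. The substitution $p_n=e^{u_n}$ gives

$$
H(0,0)=\Big(\frac1{2\pi}\int\hat\varphi(s)^k\,ds\Big)^2,\qquad\varphi(u)=\big(2i\sinh(u/2)\big)^{-1/2}.
$$

The kernel $(i(p-p'))^{-1/2}$ is the Fourier transform of a nonnegative function. Since $\varphi(u-u')=(pp')^{1/4}(i(p-p'))^{-1/2}$, the function $\varphi$ is positive definite. Thus $\hat\varphi\ge0$ and $H(0,0)>0$. ∎

So $I_k$ vanishes identically on neither interval, and its zeros are isolated. This completes the proof of Theorem 2.

## VII. Conclusions

We proved that collective orbits dominate the two-kick action spectrum, and we determined by how much. For $N\ge9$, no non-integrable kick gives a trace growing faster than $j^{(N+1)/3}$. Half-turn kicks attain this bound when $4|N$, through helices whose monodromy matrix is the identity. The maximal slope is therefore $1/3$.

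The slope $1/4$ proposed in Ref. [9] is the generic upper limit. In the regime of a single manifold it is attained for almost all parameters. The leading term comes from the corners of the manifold, where every spin lies on the caustic. All scales between $\hbar^{2/3}$ and $\hbar^{1/3}$ contribute equally, which produces the logarithm.

Several cases remain open. We have not treated $N=4$ and $N=8$. The generic law is proved only for long chains, although its amplitude is finite from $N=12$ on. With several manifolds we have only the upper bound. The positivity (12) is special to two kicks, and longer periods will need another argument.

## References

1. M. C. Gutzwiller, J. Math. Phys. **12**, 343 (1971).
2. B. Gutkin and V. Osipov, Nonlinearity **29**, 325 (2016).
3. M. Akila, D. Waltner, B. Gutkin and T. Guhr, J. Phys. A **49**, 375101 (2016).
4. B. Bertini, P. Kos and T. Prosen, Phys. Rev. Lett. **121**, 264101 (2018).
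5. M. Akila, D. Waltner, B. Gutkin, P. Braun and T. Guhr, Phys. Rev. Lett. **118**, 164101 (2017).
6. M. Akila, D. Waltner, B. Gutkin, P. Braun and T. Guhr, *Collectivity and Periodic Orbits in a Chain of Interacting, Kicked Spins*, arXiv:1711.01940.
7. A. Pizzi, L.-H. Kwan, B. Evrard, C. B. Dag and J. Knolle, arXiv:2408.10301.
8. H. Schmid, A. Pizzi and J. Knolle, arXiv:2604.13164.
9. M. Akila, B. Gutkin, P. Braun, D. Waltner and T. Guhr, Ann. Phys. **389**, 250 (2018); arXiv:1709.03601.
10. D. Waltner and B. Gutkin, arXiv:2604.14015.
11. I. Krasikov, J. Approx. Theory **149**, 116 (2007).
12. U. Haagerup and H. Schlichtkrull, Ramanujan J. **33**, 227 (2014).
13. A. Okounkov, Int. Math. Res. Not. **2002**, 933 (2002).
14. L. Hörmander, Ark. Mat. **11**, 1 (1973).
15. D. H. Phong and E. M. Stein, Acta Math. **179**, 105 (1997).
16. J. Edmonds, Math. Programming **1**, 127 (1971).
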